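\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rema}[equation]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\T}{\mathbf T}
\newcommand{\We}{\mathsf W}
\newcommand{\Gd}{\hat G}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\uu}{\mathfrak u}
\newcommand{\m}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\lambda}
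\newcommand{\al}{\alpha}
\newcommand{\Xb}{\bar X}
\newcommand{\Rt}{\tilde R}
\newcommand{\St}{\tilde S}
\newcommand{\LSr}{\mathrm{LS}^{\mathrm{restr}}}
\newcommand{\LSa}{\mathrm{LS}^{\mathrm{arithm}}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Independence of $\ell$ for the cohomology of unramified shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a split reductive group $G$ over a finite field of not too small characteristic, we show that each intersection cohomology group of the moduli stacks of $G$-shtukas without level structure is defined over $\Qb$ as a Hecke module. These groups depend on $\ell$ only through the Jordan blocks of Frobenius at the multiple zeros of finitely many $L$-functions. They are therefore independent of $\ell$ away from these zeros, and only finitely many possibilities occur in general. For general linear groups we recover the Jordan blocks from the Hecke action, and relate them to those of arbitrary smooth projective varieties.
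\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and goals}
V.~Lafforgue's Langlands parametrization over function fields is extracted from the $\ell$-adic intersection cohomology of the stacks of shtukas. It is expected not to depend on $\ell$, cf.~\cite[Conj.~12.12]{VLaf}. Richarz and Scholbach \cite{RS} proved that the complexes computing this cohomology are the realizations of a single motive. This does not yet compare the cohomology groups for two primes. No motivic $t$-structure is available, and the stacks are neither proper nor of finite type, so weights do not separate the degrees.

This paper has two goals, both in the everywhere unramified case:
\begin{enumerate}
\item[i)] to compare the full cohomology for different $\ell$, in each degree and for any number of legs;
\item[ii)] to identify exactly what obstructs a complete comparison.
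\end{enumerate}

The closest earlier result is due to Gaitsgory, Lin and Reeves \cite{GLiR}. They use a theorem of Drinfeld \cite{Dr} to show that the ring of functions on the stack of Langlands parameters is independent of $\ell$. Their key point is that this ring only sees parameters which are geometrically semisimple. The case without legs is studied further in \cite{GLaR}, and the local parametrization is treated in \cite{Sch}. Once legs are present, extensions between local systems contribute to the cohomology, and one has to compare the derived stacks of parameters themselves.

We do this by describing these stacks through linear algebra. The idea that weights force quadratic equations goes back to Goldman--Millson \cite{GM} and, over finite fields, to Pridham \cite{Pr}. We need a version which keeps the unipotent part of Frobenius. The passage to shtukas rests on the trace theorem of \cite{AGKRRV3} and on the restricted geometric Langlands equivalence. That equivalence is proved in \cite{GRa} for $\GL_r$. For other groups \cite{GRa} has to be complemented by the preprint \cite{OAI}, on which Theorem A then depends. Theorems B, C and D do not use \cite{OAI}.

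\subsection{Statement of results}\label{results}
Let $X$ be a smooth projective geometrically connected curve of genus $\geq 1$ over $\F_q$, of characteristic $p$. Write $X_m=X\otimes\F_{q^m}$ and $\Xb=X\otimes\bar\F_q$, and let $\We$ be the Weil group of $X$. Let $G$ be a split connected reductive group, with dual group $\Gd$ over $\Qb$. We assume that $p$ is \emph{admissible} for $G$, i.e., that it satisfies the conditions of \cite[\S14.4.1, \S D.1.1]{AGKRRV1}. For a given root datum this excludes finitely many primes.

A \emph{place} $\la$ is an embedding of $\Qb$ into $E_\la:=\Qb_\ell$ for some $\ell\neq p$. For a finite set $I$ and a representation $W$ of $\Gd^I$, let
\[
H^j_\la(I,W)
\]
be the compactly supported cohomology of a geometric fiber of the stack of $G$-shtukas without level structure, with coefficients in the Satake sheaf of $W$. The middle degree is $j=0$. For irreducible $W$ these are, up to twist, the stalk cohomology groups of the realization of the motive in \cite[Thm.~D]{RS}. They carry commuting actions of $\We^I$ and of the spherical Hecke algebra $\T$, taken with coefficients in $\Qb$, and they are finitely generated over $\T\otimes E_\la$, cf.~\cite{VLaf,Xue2}.

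Drinfeld's theorem provides a group scheme $\Rt$ over $\Qb$ and homomorphisms $r_\la\colon\We\to\Rt(E_\la)$, such that each representation $\tau$ of $\Rt$ gives a compatible system $\tau_\la=\tau\circ r_\la$, cf.~\S\ref{drinfeld}. The ring $\cB$ of invariant functions on $\Hom(\Rt,\Gd)$ is the model over $\Qb$ of the excursion algebra \cite{GLiR}. It acts on $H^j_\la(I,W)$, and $\T$ acts through a homomorphism $\T\to\cB$ which does not depend on $\la$.

A \emph{rational form} of $H=H^j_\la(I,W)$ is a $\cB$-module $M$ with a commuting action of $\Rt^I$, for which there is a $\cB$-linear isomorphism $M\otimes_{\Qb}E_\la\cong H$ with
\[
\tr(b\gamma\mid H/\mathfrak aH)=\tr\big(b\,r_\la(\gamma)\mid (M/\mathfrak aM)\otimes E_\la\big)
\]
for all ideals $\mathfrak a\subset\cB$ of finite codimension, all $b\in\cB$ and all $\gamma\in\We^I$. We use the same term for localizations of $H$. A common rational form for two places expresses independence of $\ell$: the Hecke modules are the same, and the traces of Hecke operators times tuples of Frobenius elements are the same algebraic numbers.

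\medskip
\noindent\textbf{Theorem A.} (see \S\ref{forms})
\textit{
i\textup{)} Every $H^j_\la(I,W)$ has a rational form.\medskip\\
ii\textup{)} There is a finite set of compatible systems $\tau$ on curves $X_m$, depending only on $X$ and $G$, such that the rational forms for all $I,W,j$ can be chosen to depend only on the Jordan normal forms of Frobenius on the spaces $H^1(\Xb,\tau_\la)$. In particular, the places fall into finitely many classes, on each of which the whole cohomology is independent of $\la$.\medskip\\
iii\textup{)} There is an element $D\in\cB$ such that each $H^j_\la(I,W)[1/D]$ has a rational form common to all places. It vanishes at a parameter $\sigma$ only if $\mathrm{Ad}\circ\sigma$ has an irreducible constituent of weight $-1$ with infinite geometric monodromy whose $L$-function has a multiple zero at $t=1$.\medskip\\
iv\textup{)} Each $H^j_\la(I,W)$ has a rational form common to all places if $G$ has semisimple rank $\leq1$, or if $X$ has genus $1$. The same holds for all $G$ and $X$ if Frobenius is semisimple on the $\ell$-adic cohomology of all smooth projective varieties over finite fields of characteristic $p$, for all $\ell\neq p$.
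}
\medskip

Part iii) covers a Zariski neighborhood of every tempered parameter. The next result shows that the zeros of $L$-functions really do intervene. For $G=\GL_r$, fix an id\`ele $a$ of degree $1$, with central Hecke operator $T_a$. Then
\[
\bar H_\la(W):=H^0_\la(I,W)/(T_a-1)
\]
is the middle cohomology of the stack of shtukas modulo $a^\Z$. For $W=\Std\boxtimes\Std^\vee$ this is the stack of Drinfeld shtukas used in \cite{LLaf}. We write $F$ for the geometric Frobenius and $[\m^k]$ for the submodule killed by $\m^k$.

\medskip
\noindent\textbf{Theorem B.} (see \ref{torsion})
\textit{
Let $\tau_1,\tau_2$ be irreducible compatible systems on $X$, of ranks $r_1+r_2=r$, such that $\tau_1\otimes\tau_2^\vee$ has weight $-1$. Let $\m\subset\T$ be the maximal ideal of $\tau_1\oplus\tau_2$, and suppose $T_a-1\in\m$. Then for all $k\geq1$,
\[
\dim \bar H_\la(\Std\boxtimes\Std^\vee)[\m^k]\;=\;r_1r_2\cdot\dim\ker\big((F-1)^k\mid H^1(\Xb,\tau_{1,\la}\otimes\tau_{2,\la}^\vee)\big).
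\]
}

Thus the Hecke eigenspace measures the rank of the Selmer group $H^1(\Xb,\tau_1\otimes\tau_2^\vee)^{F=1}$, and the generalized eigenspace measures the order of vanishing of the $L$-function. These classes are Hecke-finite, hence cuspidal \cite{Xue1}. They belong to the part of the cohomology called negligible in \cite{LLaf}. We obtain an exact criterion.

\medskip
\noindent\textbf{Theorem C.} (see \S\ref{criterion})
\textit{
Fix $X$, an integer $r$ such that $p$ is admissible for $\GL_n$ for all $n\leq r$, and two places $\la,\la'$. Conditions a\textup{)}--c\textup{)} refer to all pairs $(X_m,\GL_n)$ with $m\geq1$ and $n\leq r$. The following are equivalent.\smallskip\\
a\textup{)} For all $I,W,j$, the groups $H^j_\la(I,W)$ and $H^j_{\la'}(I,W)$ have a common rational form.\smallskip\\
b\textup{)} The dimension of $\bar H(\Std\boxtimes\Std^\vee)[\m^k]$ is the same at $\la$ and $\la'$, for all maximal ideals $\m\subset\T$ and all $k$.\smallskip\\
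c\textup{)} The dimension of $\bar H(W)[\m^\infty]$ is the same at $\la$ and $\la'$, for all $\m$ and all $W$.\smallskip\\
d\textup{)} Frobenius has the same Jordan normal form at $\la$ and $\la'$ on $H^1(\Xb,\sigma_1\otimes\sigma_2^\vee)$, for all geometrically irreducible compatible systems $\sigma_1,\sigma_2$ on any $X_m$ with $\rk\sigma_1+\rk\sigma_2\leq r$.
}
\medskip

Although d) only involves unramified local systems on curves, it governs arbitrary varieties.

\medskip
\noindent\textbf{Theorem D.} (see \S\ref{varieties})
\textit{
Given $N$ and $d$, there is an integer $r$ with the following property. Let $p$ be odd and admissible for $\GL_n$ for all $n\leq r$. Let $Y\subset\PP^N$ be a smooth projective variety of degree $d$ over a finite field of characteristic $p$.\medskip\\
i\textup{)} Suppose that b\textup{)} or c\textup{)} of Theorem C holds for $r,\la,\la'$ and all curves over finite fields of characteristic $p$. Then the unipotent parts of Frobenius on $H^i(\bar Y,E_\la)$ and $H^i(\bar Y,E_{\la'})$ have the same Jordan type.\medskip\\
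ii\textup{)} Suppose that $\T$ acts semisimply on the spaces of Theorem B, for all such curves and all ranks $\leq r$. Then Frobenius is semisimple on $H^i(\bar Y,E_\la)$.
}
\medskip

This applies to almost all reductions of a given variety over a number field, where both conclusions are open in general.

We do not prove independence of $\ell$ in full. Level structures and small characteristics are not treated. On the zero locus of $D$ the answer is conditional, and Theorems C and D show that any unconditional answer would settle an open problem about general varieties.

\section{The Weil group}

In this section we describe the algebraic envelope of $\We$. Its reductive part is recalled in \S\ref{drinfeld}, and its unipotent part is determined in \S\ref{unipotent}.

\begin{nota}
We fix $\Qb\subset\mathbf C$ and a square root of $q$. Weights are measured by an isomorphism $E_\la\cong\mathbf C$ over $\Qb$. The base point of $X$ lies over a closed point, and geometric Frobenius elements have positive degree. For a group with a degree map to $\Z$, the subscript $m$ denotes the preimage of $m\Z$. A \emph{compatible system} is a family of lisse Weil sheaves $\tau_\la$ whose Frobenius polynomials have coefficients in $\Qb$ and do not depend on $\la$.
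\end{nota}

\subsection{The pro-semisimple completion}\label{drinfeld}

\begin{theo}[Drinfeld]\label{dr}
There are an extension $1\to R\to\Rt\to\Z\to0$ over $\Qb$, with $R$ affine and $R^\circ$ pro-semisimple, and homomorphisms $r_\la\colon\We\to\Rt(E_\la)$ over $\Z$, with the following properties.\smallskip\\
i\textup{)} Pullback identifies representations of $R$ over $E_\la$ with the semisimple lisse sheaves on $\Xb$ whose irreducible constituents have finite orbit under Frobenius.\smallskip\\
ii\textup{)} If $\gamma\in\We$ is a positive power of a Frobenius element, then the image of $r_\la(\gamma)$ in $\Rt/\!/R^\circ$ is defined over $\Qb$ and independent of $\la$.
\end{theo}

This is \cite[Thm.~1.4.1]{Dr}, with $\Rt$ the fiber product of the pro-semisimple completion with $\Z$ over $\hat\Z$. For i), note that an irreducible sheaf with an orbit of size $m$ extends to a lisse sheaf on $X_m$ with determinant of finite order \cite[1.3.4, 1.3.14]{Weil2}.

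Representations of $\Rt_m$ give compatible systems on $X_m$. By Chebotarev's theorem, every irreducible compatible system arises in this way. It is pure, and of weight $0$ if its determinant has finite order \cite[Thm.~VII.6]{LLaf}.

Let $\rho$ be an irreducible representation of $R$ with an orbit of size $m$. Fix an extension $\tilde\rho$ to $\Rt_m$ with determinant of finite order, and consider the representation
\[
J_{\rho,\la}:=H^1(\Xb,\tilde\rho_\la)^*
\]
of $m\Z$. Its characteristic polynomial is determined by the $L$-function of $\tilde\rho$, so it is defined over $\Qb$ and independent of $\la$.

Let $\Sigma$ be a finite set of irreducible representations of $R$ which contains the trivial one and is stable under duality and Frobenius. Put
\begin{equation}\label{V}
V_\la:=\bigoplus_{\rho\in\Sigma/\Z}\Ind_{\Rt_m}^{\Rt}(\tilde\rho\otimes J_{\rho,\la}).
\end{equation}
As a Weil sheaf, $V_\la$ is pure of weight $-1$. For representations $P$ of $R$ with constituents in $\Sigma$, we have $\Hom_R(V_\la,P)=H^1(\Xb,P)$, compatibly with Frobenius.

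\subsection{The unipotent radical}\label{unipotent}
Fix $\la$ and work over $E=E_\la$. Let $\Pi$ be the Tannakian group of the lisse sheaves on $\Xb$ whose irreducible constituents come from $R$. Let $U=\ker(\Pi\to R)$, with Lie algebra $\uu$. Let $\tilde\Pi$ be the pushout of $\We$ along $\pi_1(\Xb)\to\Pi$. We write $\hat L(V)$ for the completed free Lie algebra on $V=V_\la$.

\begin{prop}\label{presentation}
i\textup{)} There is a splitting $\tilde\Pi=U\rtimes\Rt$, and an $\Rt$-stable grading of $\uu$ for which $\uu$ is topologically generated by $\uu_{-1}$.\smallskip\\
ii\textup{)} Divide $\uu$ by the closed ideal generated by the $\rho$-isotypic parts of $\uu_{-1}$ for $\rho\notin\Sigma$. The quotient is $\Rt$-equivariantly isomorphic to $\hat L(V)/(\theta)$, where $\theta\in\Lambda^2V$ is nondegenerate and $\Rt$ acts on $\theta$ by $q^{-\deg}$.\smallskip\\
iii\textup{)} Let $\Gamma=\exp(\hat L(V)/(\theta))\rtimes R$ be the corresponding quotient of $\Pi$. Then $H^*(\Gamma,P)\to H^*(\Xb,P)$ is bijective for every finite-dimensional representation $P$ of $\Gamma$ with constituents in $\Sigma$.
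\end{prop}

\begin{proof}
Let $\cM$ be the category of lisse Weil sheaves on $X$ which are mixed with integer weights.

We first show, by induction on the length, that every representation $P$ of $\Pi$ embeds into the restriction of an object of $\cM$. Write $P$ as an extension of an irreducible $\rho$ by $P'$. After a pushout we may assume that $P'$ comes from $\cM$. Let $\tau=\Ind\tilde\rho$. The class of the universal extension
\[
0\to P'\to P''\to\tau\otimes\Ext^1_{\Xb}(\tau,P')\to0
\]
is fixed by Frobenius, so $P''$ comes from $\cM$. Since $\rho$ is a summand of $\tau|_{\Xb}$, the extension $P$ is a pullback of $P''$. Hence it embeds into $P''\oplus\rho$.

It follows that $\Pi$ is the Zariski closure of $\pi_1(\Xb)$ in the Tannakian group $\mathcal G$ of $\cM$. Let $\cM^0\subset\cM$ consist of the direct sums of pure sheaves, and let $\mathcal G^0$ be its group. The graded object of the weight filtration \cite[3.4.1]{Weil2} defines an exact tensor retraction $\cM\to\cM^0$. It is compatible with the fiber functors, by means of the generalized eigenspaces of Frobenius at the base point. Thus $\mathcal G=U'\rtimes\mathcal G^0$ with $U'$ pro-unipotent, and the central weight cocharacter of $\mathcal G^0$ grades the Lie algebra of $U'$.

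Geometrically constant objects lie in $\cM^0$, so $U'\subset\Pi$. Objects of $\cM^0$ are geometrically semisimple \cite[3.4.1]{Weil2}, so $U'=U$. This gives the splitting and the grading.

Representations of $\Pi$ are closed under extensions of lisse sheaves. Therefore
\[
(H^i(\uu)\otimes\rho)^R=H^i(\Pi,\rho)\longrightarrow H^i(\Xb,\rho)
\]
is bijective for $i\leq1$ and injective for $i=2$. So $H^1(\uu)$ is pure of weight $1$, which proves i), and $H^2(\uu)\subset E(-1)$. Thus $\uu$ has at most one relation. This relation is quadratic and dual to the cup product, which pairs the $\rho$-part and the $\rho^\vee$-part of $H^1(\uu)$ perfectly by Poincar\'e duality. This proves ii).

Since the genus is positive, $V\neq0$. Let $\mathcal U$ be the enveloping algebra of the graded Lie algebra $L(V)/(\theta)$. By Labute's theorem on one-relator Lie algebras \cite{Lab}, the complex
\begin{equation}\label{labute}
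0\to\mathcal U\otimes E\theta\to\mathcal U\otimes V\to\mathcal U\to E\to0
\end{equation}
is exact. For $\rho\in\Sigma$, the groups $H^i(\Gamma,\rho)$ are therefore $\rho^R$, $\Hom_R(V,\rho)$ and $\rho^R(-1)$ for $i=0,1,2$, and zero for $i>2$. The map to $H^i(\Xb,\rho)$ is bijective for $i\leq1$. For $i=2$ it is bijective because $H^2(\Xb,E)$ is spanned by cup products from $H^1(\Xb,E)$. Part iii) follows by d\'evissage.
\end{proof}

We put $\tilde\Gamma=\exp(\hat L(V)/(\theta))\rtimes\Rt$. It receives a homomorphism from $\We$ which lifts $r_\la$.

\section{The stack of Langlands parameters}

In \S\ref{models} we attach a derived stack to a symplectic representation. In \S\ref{comparison} we show that the stack of Langlands parameters is a finite disjoint union of such stacks. All fiber products and fixed points are derived.

\subsection{Linear models}\label{models}
Let $\mathcal A$ be a set of representatives for the conjugacy classes of homomorphisms $\al\colon R\to\Gd$ which are fixed by Frobenius. Homomorphisms from reductive groups are rigid, so this set is the same over $\Qb$ and over each $E_\la$. It is finite by \cite[Thm.~24.1.4]{AGKRRV1}. From now on, $\Sigma$ consists of the trivial representation and the constituents of $\g=\operatorname{Lie}\Gd$ under all $\al\in\mathcal A$.

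Fix $\al\in\mathcal A$, and let $S\subset\Gd$ be its centralizer. This is a reductive group, with Lie algebra $\s$. Define
\[
\St:=\{(g,\gamma)\in\Gd\times\Rt\mid \mathrm{Ad}_g\circ\al=\al\circ\mathrm{Ad}_\gamma\}/R,
\]
where $R$ is embedded by $(\al,\mathrm{id})$. This is an extension of $\Z$ by $S$. Its fiber $S^{(1)}$ over $1\in\Z$ is the variety of extensions $\sigma\colon\Rt\to\Gd$ of $\al$. The group $\Z=\St/S$ acts on $BS$, and on $[P/S]$ for any representation $P$ of $\St$. We have $(BS)^\Z=[S^{(1)}/S]$, and the disjoint union of these stacks over $\mathcal A$ is
\[
\cL_0:=[\Hom(\Rt,\Gd)/\Gd],\qquad\text{with}\quad\cB=\mathcal O(\cL_0).
\]
The stack $[P/S]^\Z$ is the zero locus of $(\sigma,x)\mapsto(1-\sigma)x$ in $[(S^{(1)}\times P)/S]$. In particular,
\begin{equation}\label{invertible}
[P/S]^\Z\to(BS)^\Z\ \text{ is an isomorphism over the locus }\det(1-\sigma\mid P)\neq0 .
\end{equation}

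\begin{defi}
A \emph{symplectic module} is a finite-dimensional representation $P$ of $\St$ with a symplectic form $\Omega$ of multiplier $q^{\deg}$. Its moment map $\mu\colon P\to\s^*(-1)$ is given by $\langle\mu(x),\xi\rangle=\frac12\Omega(\xi x,x)$. We put
\[
\cY(P):=[P/S]\times_{[\s^*(-1)/S]}BS,\qquad \cL(P):=\cY(P)^\Z,
\]
and write $\pi\colon\cL(P)\to\cL_0$ for the projection.
\end{defi}

\begin{lemm}\label{modellemma}
i\textup{)} As a stack over $\cL_0$, $\cL(P)$ depends only on the isomorphism class of the representation $P$.\smallskip\\
ii\textup{)} If a representation over $\Qb$ underlies a symplectic module over $E_\la$, then it does so over $\Qb$.\smallskip\\
iii\textup{)} If $P=P'\oplus P''$ is an orthogonal sum of symplectic modules, then $\cL(P')\to\cL(P)$ is an isomorphism over the locus $\det(1-\sigma\mid P'')\neq0$.
\end{lemm}

\begin{proof}
A second form can be written as $\Omega(u\,\cdot,\cdot)$, with $u$ a self-adjoint automorphism commuting with $\St$. A square root of $u$ which is a polynomial in $u$ is an equivariant isometry between the two forms. This proves i). Part ii) holds because nondegeneracy is an open condition on the vector space of alternating forms with the given multiplier. For iii), we have $\cY(P')=\cY(P)\times_{[P''/S]}BS$. Fixed points commute with fiber products, so \eqref{invertible} applies.
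\end{proof}

Fix a nondegenerate invariant symmetric form $\kappa$ on $\g$. Our main example is
\[
P_{\al,\la}:=\Hom_R(V_\la,\g)=H^1(\Xb,\g_\al),\qquad\Omega(x,y)=\kappa\big((x\otimes y)(\theta)\big).
\]
An element $\sigma\in S^{(1)}$ acts on it as the Frobenius of $H^1(\Xb,\g_\sigma)$. Write $\theta=\sum u_i\wedge v_i$ and identify $\s^*$ with $\s$ by $\kappa$. The invariance of $\kappa$ gives
\begin{equation}\label{moment}
\mu(x)=\sum[x(u_i),x(v_i)].
\end{equation}

\subsection{The comparison}\label{comparison}
Fix $\la$. Let $\LSr$ be the stack of $\Gd$-local systems on $\Xb$ with restricted variation, and let $\LSa$ be its stack of Frobenius fixed points.

We recall some facts from \cite[\S\S1.7--1.8, \S\S2--3]{AGKRRV1}. To a gentle Tannakian category $\mathbf H$ one attaches the prestack of right $t$-exact tensor functors from $\Rep(\Gd)$ to $\mathbf H$. For lisse sheaves on $\Xb$ this is $\LSr$. For $\mathbf H=\Rep(\Delta)$ we denote it by $\LS(\Delta)$; we only use groups $\Delta$ for which every finite-dimensional representation has finite-dimensional total cohomology. These prestacks are locally almost of finite type and admit deformation theory, with perfect tangent complex $R\Hom_{\mathbf H}(1,\g_\sigma)[1]$ at $\sigma$. Their classical truncations classify homomorphisms from the Tannakian group to $\Gd$. Their connected components are indexed by the semisimple homomorphisms.

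A map between prestacks with such a deformation theory is an isomorphism if it is one on classical truncations and on the tangent complexes at $E$-points \cite[Ch.~1, \S8.3]{GRo}.

\begin{theo}\label{linear}
There is an isomorphism $\LSa\cong\bigsqcup_{\al\in\mathcal A}\cL(P_{\al,\la})$, under which the locus $x=0$ is the geometrically semisimple locus. The universal Weil local system comes from a family of homomorphisms $\tilde\Gamma\to\Gd$, whose restriction to $\Rt$ is classified by $\pi$.
\end{theo}

\begin{proof}
By Theorem \ref{dr} i), the components $\LSr_\al$ stable under Frobenius are indexed by $\mathcal A$.\smallskip

\emph{First step: the map $\LS(\Gamma)_\al\to\LSr_\al$ is an isomorphism.}
A point of the target over a classical ring $A$ is, \'etale locally, a homomorphism $\Pi_A\to\Gd_A$ which restricts to $\al$ on $R$. The induced map $\uu\to\g\otimes A$ is $R$-equivariant. It therefore kills the $\rho$-isotypic parts of $\uu_{-1}$ for $\rho\notin\Sigma$, so the homomorphism factors uniquely through $\Gamma$. The tangent complexes agree by Proposition \ref{presentation} iii).\smallskip

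\emph{Second step: $\LS(\Gamma)_\al$ is a formal completion of $\cY(P_{\al,\la})$.}
For a finite-dimensional representation $Q$ of $R$, put $\Delta_Q=\exp\hat L(Q)\rtimes R$. Call $x\in\Hom_R(Q,\g)$ \emph{nilpotent} if $x(Q)$ generates a Lie algebra of nilpotent elements. A hat on a stack denotes completion along this closed locus. Then
\[
\LS(\Delta_Q)_\al=[\Hom_R(Q,\g)/S]^\wedge .
\]
Indeed, the right side is classical and has the same classical points as the left side. Both tangent complexes are $\g^R\to\Hom_R(Q,\g)$.

Consider the commutative square formed by $\Delta_{E\theta}\to\Delta_V\to\Gamma$ and $\Delta_{E\theta}\to R\to\Gamma$. In view of \eqref{moment}, restriction gives a map
\[
\LS(\Gamma)_\al\longrightarrow\LS(\Delta_V)_\al\times_{\LS(\Delta_{E\theta})_\al}\LS(R)_\al=\cY(P_{\al,\la})^\wedge .
\]
It is an isomorphism on classical points, by the presentation of $\Gamma$. It is an isomorphism on tangent complexes by \eqref{labute}.\smallskip

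\emph{Third step: fixed points.}
All the groups and maps above are normalized by $\Rt$. The image in $\tilde\Gamma$ of an element of $\We$ of degree one differs from an element of $\Rt$ by an element of $\Gamma$. So both isomorphisms intertwine Frobenius with the generator of $\Z$.

It remains to see that completion does not change the fixed points. A point of $\cL(P_{\al,\la})$ gives a homomorphism $\sigma\colon\Rt\to\Gd$ and an $\Rt$-equivariant map $x\colon V\to\g_\sigma$. Let $\gamma\in\We$ be a Frobenius element. Since $V$ has weight $-1$, the space $x(V)$ lies in the sum of the generalized eigenspaces of $\mathrm{Ad}\,\sigma(r_\la(\gamma))$ for eigenvalues of absolute value $<1$. This sum is a Lie algebra of nilpotent elements, so $x$ is nilpotent. The remaining assertions hold by construction.
\end{proof}

By \cite{GLiR}, restriction to the geometrically semisimple locus is an isomorphism from the excursion algebra $\mathcal O(\LSa)$ onto $\cB\otimes E_\la$. Its inverse is therefore $\pi^*$. Hecke operators are the excursion operators given by traces of Frobenius elements \cite{VLaf}. By Theorem \ref{dr} ii) they define a map $\T\to\cB$ independent of $\la$. This map is surjective for $G=\GL_r$, again by \cite{GLiR}.

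\section{The cohomology of shtukas}

We recall the spectral description of the cohomology in \S\ref{spectral}, and then prove Theorems A, B and C.

\subsection{The spectral description}\label{spectral}
Let $\cE_W$ be the vector bundle on $\LSa$ attached to $W$, with its action of $\We^I$. We write $\omega$ for ind-coherent dualizing complexes.

\begin{theo}[{\cite{AGKRRV3,GRa,OAI}}]\label{glc}
There are isomorphisms
\[
H^j_\la(I,W)\;\cong\;H^j\,\Gamma^{\IndCoh}(\LSa,\omega\otimes\cE_W),
\]
compatible with the actions of $\We^I$ and of the excursion algebra.
\end{theo}

This is stated without legs in \cite[Cor.~1.5.6]{GRa}, so we recall how the general case is obtained. The main theorem of \cite{AGKRRV3} identifies the left side with the cohomology of the trace of Frobenius composed with the Hecke functor of $W$, on automorphic sheaves with nilpotent singular support. The Langlands equivalence turns this into the trace of Frobenius composed with $\cE_W\otimes-$ on $\IndCoh_{\mathrm{Nilp}}(\LSr)$. Only the components stable under Frobenius contribute, and we have identified these with completions $\cY^\wedge$ of the stacks $\cY=\cY(P_{\al,\la})$.

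The trace on $\IndCoh(\cY)$ is $\Gamma^{\IndCoh}(\cY^\Z,\omega\otimes\cE_W)$, cf.~\cite{BN}. Traces are additive in localization sequences, and neither support condition changes the result. The complement of the nilpotent locus in $\cY$ has no fixed points. The condition on singular support is cut out by homogeneous invariant polynomials $f$ on $\g$, which act as central operators. Frobenius multiplies $f$ by $c=q^{\pm\deg f}\neq1$. On the trace of a category where $f$ is invertible, $f$ acts invertibly and agrees with $cf$, so this trace vanishes. That the singular support condition may be dropped is due to Beraldo, Lin and Reeves, cf.~\cite[\S1.5]{GRa}.

\subsection{Rational forms}\label{forms}
Let $\cE^0_W$ be the vector bundle on $\cL_0$ attached to $W$, with its action of $\Rt^I$. For a family $P=(P_\al)_{\al\in\mathcal A}$ of symplectic modules over $\Qb$, put
\[
M^j_P(I,W):=\bigoplus_{\al\in\mathcal A}H^j\,\Gamma^{\IndCoh}\big(\cL(P_\al),\omega\otimes\pi^*\cE_W^0\big).
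\]
This is a $\cB$-module with an action of $\Rt^I$. No place enters its definition.

\begin{prop}\label{formprop}
Let $D\in\cB$. Suppose that, for all $\al$, the stacks $\cL(P_\al)\otimes E_\la$ and $\cL(P_{\al,\la})$ are isomorphic over the open substack $D\neq0$ of $\cL_0$. Then $M^j_P(I,W)[1/D]$ is a rational form of $H=H^j_\la(I,W)[1/D]$.
\end{prop}

\begin{proof}
By Theorems \ref{linear} and \ref{glc}, the action of $\We^I$ on $H$ factors through $\tilde\Gamma^I$. Global sections commute with localization and with extension of scalars. Hence $H\cong M^j_P(I,W)[1/D]\otimes E_\la$, equivariantly for $\cB$ and for the subgroup $\Rt^I\subset\tilde\Gamma^I$.

Filter the finite-dimensional space $H/\mathfrak aH$ by the iterated invariants of the pro-unipotent group $\ker(\tilde\Gamma^I\to\Rt^I)$. This filtration is stable under $\cB$ and $\tilde\Gamma^I$. On its graded pieces $\gamma\in\We^I$ acts as $r_\la(\gamma)$, which gives the equality of traces.
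\end{proof}

\begin{proof}[Proof of Theorem A]
For i) and ii), use the compatible systems $\tilde\rho$ with $\rho\in\Sigma$. The Jordan normal form of $J_{\rho,\la}$ is defined over $\Qb$. There are finitely many possibilities for it, as its characteristic polynomial is fixed. Through \eqref{V}, these normal forms give a model of $V_\la$ over $\Qb$, and hence models $P_\al$ of the $P_{\al,\la}$. Now apply Lemma \ref{modellemma} i), ii) and Proposition \ref{formprop} with $D=1$.\smallskip

For iii), decompose $J_{\rho,\la}=J'\oplus J''$ as follows. If $\rho$ has finite image, put $J''=0$. Otherwise, let $J''$ be the sum of the generalized eigenspaces of dimension $\geq2$.

Frobenius is semisimple on $J'$. This is clear if $\rho$ has infinite image. If the image is finite, it follows from semisimplicity on the first cohomology of a finite \'etale cover of $X_m$. So in the resulting decomposition $P_{\al,\la}=P'_{\al,\la}\oplus P''_{\al,\la}$, the first summand has a model $P'_\al$ over $\Qb$ which is independent of $\la$. The decomposition is orthogonal, because Poincar\'e duality pairs generalized eigenspaces of equal dimension. Put
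\[
D(\sigma):=\det(1-\sigma\mid P''_{\al,\la})\qquad(\sigma\in S^{(1)}).
\]
This only depends on the semisimplifications of the $J''$, so it is an element of $\cB$ independent of $\la$. By Lemma \ref{modellemma} and Proposition \ref{formprop}, $M^j_{P'}(I,W)[1/D]$ is a common rational form.

Suppose $D(\sigma)=0$. Then $\g_\sigma$ receives a nonzero map from some $\Ind(\tilde\rho\otimes J'')$. It thus has a constituent $\tau=\Ind(\tilde\rho\otimes\beta)$, with $\beta$ a character occurring in $J''$. This $\tau$ has weight $-1$ and infinite geometric monodromy. Moreover, $1$ is a multiple eigenvalue of Frobenius on $H^1(\Xb,\tau)$, hence a multiple zero of $L(\tau,t)$.\smallskip

For iv), first let $X$ have genus $1$. Then $R$ is commutative, hence profinite, and $D=1$. Next let $G$ have semisimple rank $\leq1$. If $R$ has infinite image in the adjoint group of $\Gd$, then this image is $\mathrm{PGL}_2$, and $\g_\sigma$ is pure of weight $0$. So $D$ has no zeros and is a unit.

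Finally, assume semisimplicity for smooth projective varieties. By ii), it is enough to show that each $J_{\rho,\la}$ is semisimple. By \cite{LLaf} and de Jong's alterations, there are a finite cover $X'\to X_m$, a dense open $j\colon X''\to X'$ and a smooth projective $f\colon Z\to X''$ such that each irreducible summand of $\tilde\rho_\la|_{X''}$ is a constant twist of a subquotient of some $R^if_*E_\la$. Pure sheaves are geometrically semisimple, so $H^1(\Xb',j_*-)$ is exact on such subquotients. Hence $H^1(\Xb,\tilde\rho_\la)$ embeds into a sum of twisted subquotients of the spaces $\mathrm{gr}^W_{i+1}H^{i+1}_c(\bar Z)$. These are subquotients of the cohomology of a smooth projective alteration of a compactification of $Z$, so they are semisimple.
\end{proof}

\subsection{Frobenius as a Hecke operator}
Let $G=\GL_r$, and let $\tau_1,\tau_2,\m$ be as in Theorem B. The centralizer of $\sigma=\tau_1\oplus\tau_2$ is $T=\mathbf G_m^2$, with coordinates $t_1,t_2$. Put $z=t_1/t_2$. Let $W[k]\subset W$ be the subspace on which $T$, embedded diagonally in $\Gd^I$, acts by $z^k$. Set
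\[
K=H^1(\Xb,\tau_{1,\la}\otimes\tau_{2,\la}^\vee),\qquad A=E_\la[[z-1]],\qquad
C=\operatorname{coker}\big(1-zF^*\colon K^*\otimes A\to K^*\otimes A\big).
\]
Then $C\cong\bigoplus_iA/(z-1)^{n_i}$, where the $n_i$ are the sizes of the Jordan blocks of $F$ on $K$ with eigenvalue $1$.

\begin{theo}\label{torsion}
There is an isomorphism
\[
\bar H_\la(W)[\m^\infty]\;\cong\;\bigoplus_{k\geq1}W[k]\otimes\Sym^k_A(C).
\]
Here $\T$ acts through a homomorphism $\T\to A$ under which $\m$ generates the maximal ideal.
\end{theo}

For $W=\Std\boxtimes\Std^\vee$ we have $\dim W[1]=r_1r_2$ and $W[k]=0$ for $k\geq2$. This gives Theorem B.

\begin{proof}
Let $\al=\sigma|_R$. The representation $\sigma$ is semisimple, so its orbit in $S^{(1)}$ is closed, and $\s=\operatorname{Lie}T\oplus(1-\sigma)\s$. Hence $T\sigma$ is an \'etale slice \cite{Lu}. The completion of $\cB\otimes E_\la$ at $\sigma$ is thus $A'=E_\la[[t_1-1,t_2-1]]$, and the base change of $\cL_0$ to $A'$ is $\operatorname{Spec}A'\times BT$.

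The eigenvalues of $\sigma$ on $\s^*(-1)$ have weights in $\{1,2,3\}$. By \eqref{invertible}, $\cL(P_{\al,\la})$ agrees with $[P_{\al,\la}/S]^\Z$ over a neighborhood of $\sigma$ in $\operatorname{Spec}\cB$. Under $T$ and $\sigma$ we have
\[
P_{\al,\la}=K\oplus H^1(\Xb,\End\tau_1)\oplus H^1(\Xb,\End\tau_2)\oplus H^1(\Xb,\tau_2\otimes\tau_1^\vee).
\]
The last three summands have weights $1,1,2$, so $1-t\sigma$ is invertible on them over $A'$. The base change of $\cL(P_{\al,\la})$ to $A'$ is therefore the quotient by $T$ of the spectrum of
\[
\Sym_{A'}\big(K^*\otimes A'\xrightarrow{\,1-zF^*\,}K^*\otimes A'\big),
\]
where the complex is in degrees $-1,0$ and $T$ acts on $K^*$ by $z^{-1}$.

Near $\sigma$ the stack is quasi-smooth of virtual dimension $0$, so $\omega$ is a line bundle in degree $0$. Its pullback is $T$-equivariantly trivial: the two copies of $\det K$ cancel, and $T$ acts trivially on its own Lie algebra. Theorem \ref{glc} and flat base change now give
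\[
H^0_\la(I,W)\otimes_{\cB\otimes E_\la}A'\;\cong\;\bigoplus_{k\geq0}W[k]\otimes\Sym^k_{A'}\big(\operatorname{coker}(1-zF^*)\big).
\]
The operator $T_a$ acts as $(t_1^{r_1}t_2^{r_2})^{\pm1}$, and $A'/(t_1^{r_1}t_2^{r_2}-1)=A$. As $\T\to\cB$ is surjective, $\m$ generates the maximal ideal of $A$, and the $\m$-adic completion of $\bar H_\la(W)$ is $\bigoplus_{k\geq0}W[k]\otimes\Sym^k_A(C)$. The summand with $k=0$ is free and the others are torsion. Completion does not change the $\m$-power torsion, so the theorem follows.
\end{proof}

\subsection{The criterion for general linear groups}\label{criterion}

\begin{proof}[Proof of Theorem C]
Clearly a) implies b) and c).\smallskip

\emph{Each of b\textup{)} and c\textup{)} implies d\textup{)}.}
Let $\beta\in\Qb$ be an eigenvalue of Frobenius on $H^1(\Xb,\sigma_1\otimes\sigma_2^\vee)$. Choose constant twists $\tau_i=\sigma_i\otimes b_i^{\deg}$ with $b_1/b_2=\beta^{-1}$ and $\det(\tau_1\oplus\tau_2)(a)=1$. Then $\tau_1\otimes\tau_2^\vee$ has weight $-1$, and the module $C$ records the Jordan blocks with eigenvalue $\beta$. By Theorem B, the dimensions in b) determine these blocks.

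For c), take $W=\Sym^k\boxtimes(\Sym^k)^\vee$. Then $W[k]\neq0$, and $W[k']=0$ for $k'>k$. By Theorem \ref{torsion} and induction on $k$, the dimensions in c) determine those of all $\Sym^k_A(C)$. Let $c_s$ be the number of blocks of size $\geq s$. Then
\[
\sum_{k\geq1}\dim\Sym^k_A(C)\,u^k=\sum_{s\geq1}\big((1-u)^{-c_s}-1\big),
\]
and this series determines the non-increasing sequence $(c_s)$.\smallskip

\emph{d\textup{)} implies a\textup{)}.}
Condition d) is inherited by each $X_m$, so we may work with $X$. Write $\al=\bigoplus_i\rho_i\otimes Q_i$, with distinct irreducible $\rho_i$. Then
\[
P_{\al,\la}=\bigoplus_{i,j}P_{ij},\qquad P_{ij}=H^1(\Xb,\rho_j\otimes\rho_i^\vee)\otimes\Hom(Q_i,Q_j).
\]
Take for $\kappa$ the trace form, so that $\Omega$ pairs $P_{ij}$ with $P_{ji}$. Let $P''$ be the sum of the $P_{ii}$ with $\dim Q_i=1$, and let $P'$ be the sum of the other terms. Every $\sigma\in S^{(1)}$ acts on $P''$ with eigenvalues of weight $1$. So $\cL(P_{\al,\la})=\cL(P')$ by Lemma \ref{modellemma} iii).

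For a pair $(i,j)$ occurring in $P'$ we have $\rk\rho_i+\rk\rho_j\leq r$. Let $m$ be the size of its Frobenius orbit, and extend $\rho_i,\rho_j$ to representations $\tilde\rho_i,\tilde\rho_j$ of $\Rt_m$. Then $\St_m$ acts on $Q_i$ and $Q_j$ over $\Qb$. It acts on the first factor of $P_{ij}$ through $m\Z$, by the Frobenius of $H^1(\Xb,\tilde\rho_j\otimes\tilde\rho_i^\vee)$. The module $P'$ is the sum, over the orbits, of the representations induced from these $P_{ij}$. By d) it has a model over $\Qb$ common to $\la$ and $\la'$. Lemma \ref{modellemma} and Proposition \ref{formprop} give a).
\end{proof}

\section{Frobenius on smooth projective varieties}\label{varieties}

In this final section we express the Jordan blocks of a variety through unramified local systems on curves. The idea is that a Lefschetz pencil with even-dimensional fibers has local monodromy of order two, which a double cover removes.

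\begin{nota}
Throughout \S\ref{varieties}, $p$ is odd and $\Lambda$ is a finite set of places. For a Frobenius module $Q$, let $\mathbf j(Q)$ be the sequence whose $k$-th entry, for $k\geq2$, is the number of Jordan blocks of size $k$. It is additive in direct sums. It is unchanged by duality, by constant twists and by finite extensions of the ground field, which we make freely.
\end{nota}

\subsection{Generic semisimplicity}

\begin{lemm}\label{generic}
For $\la\in\Lambda$, let $\mathcal F_\la$ be a lisse $E_\la$-sheaf on a fixed smooth geometrically connected curve. Assume that each $\mathcal F_\la$ is zero or geometrically irreducible. Then there is a closed point at which Frobenius is semisimple on all $\mathcal F_\la$.
\end{lemm}

\begin{proof}
The arithmetic monodromy group of $\mathcal F_\la$ is reductive. So its non-semisimple elements lie in a nowhere dense closed subset stable under conjugation. This subset meets the compact image of the fundamental group in a set of measure zero. By Chebotarev's theorem, the closed points with Frobenius in this set have density zero, cf.~\cite[\S7]{LP}. As $\Lambda$ is finite, some point avoids all these sets.
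\end{proof}

\subsection{Reduction to curves}

\begin{prop}\label{reduction}
Given $N$ and $d$, there is an integer $n$, independent of $p$, with the following property. For every smooth projective $Y\subset\PP^N$ of degree $d$ and every $i$, there are finitely many smooth projective curves $X_\nu$, geometrically irreducible compatible systems $\sigma_\nu$ on $X_\nu$ of rank between $2$ and $n$, and numbers $c_\nu\in\Q$, such that
\[
\mathbf j\big(H^i(\bar Y,E_\la)\big)=\sum_\nu c_\nu\,\mathbf j\big(H^1(\Xb_\nu,\sigma_{\nu,\la})\big)\qquad\text{for all }\la\in\Lambda .
\]
\end{prop}

\begin{proof}
We omit coefficients and bars. Lefschetz pencils exist after a quadratic Veronese embedding. By \cite[\S\S4--5]{Weil1} and \cite[\S4.3]{Weil2}, the middle cohomology of a smooth fiber is the direct sum of a part coming from the ambient variety and of the vanishing part $\mathcal V$. The sheaf $\mathcal V$ is tame, and it is zero or geometrically irreducible. By the Weil conjectures it forms a compatible system.\smallskip

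\emph{First step: reduction to odd $i=\dim Y$.}
Let $Z$ be a smooth plane cubic. Frobenius is semisimple on $H^1(Z)$, so the K\"unneth formula gives
\[
2\,\mathbf j(H^i(Y))=\mathbf j(H^{i+1}(Y\times Z))-\mathbf j(H^{i+1}(Y))-\mathbf j(H^{i-1}(Y)).
\]
We may thus assume that $i$ is odd, and we use induction on $i$. For $i=1$, Frobenius is semisimple.

By Poincar\'e duality and weak Lefschetz we may assume $\dim Y\in\{i,i+1\}$. If $\dim Y=i+1$, choose a Lefschetz pencil, so that $H^i(Y_t)=H^i(Y)\oplus\mathcal V_t$. By Lemma \ref{generic} there is a closed point $t$ with $\mathbf j(\mathcal V_t)=0$ for all $\la\in\Lambda$. We replace $Y$ by $Y_t$.\smallskip

\emph{Second step: passage to the projective line.}
Now $\dim Y=i\geq3$. Let $f\colon\tilde Y\to\PP^1$ be a Lefschetz pencil with base locus $B$, and let $j$ denote the inclusion of a dense open subset of $\PP^1$ on which the sheaves in question are lisse. The fibers have even dimension. Hence the local monodromies are reflections, $R^kf_*$ is constant for $k\neq i-1$, and $R^{i-1}f_*$ is the sum of a constant sheaf and $j_*\mathcal V$.

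The composite $H^{i-2}(Y)(-1)\to H^i(\tilde Y)\to H^i(Y_t)$, given by the hyperplane class and by restriction, is bijective by weak and hard Lefschetz. So restriction to $Y_t$ is a split surjection of Frobenius modules. Dually, the Gysin map $H^{i-2}(Y_t)(-1)\to H^i(\tilde Y)$ is a split injection. The Leray spectral sequence now gives
\[
H^i(Y)\oplus H^{i-2}(B)(-1)\cong H^i(\tilde Y)\cong H^{i-2}(Y)(-1)^{\oplus2}\oplus H^1(\PP^1,j_*\mathcal V).
\]
By induction, it remains to treat the last summand. If $\rk\mathcal V\leq1$, the geometric monodromy is finite and this summand is semisimple. So let $\rk\mathcal V\geq2$.\smallskip

\emph{Third step: removing the ramification.}
Choose a coordinate $x$ such that the fiber at $\infty$ is smooth. Let $h(x)$ be the squarefree polynomial vanishing at the critical values. For $h(t)\neq0$, let $X_t$ be the smooth projective curve $y^2=h(x)(t-x)$. The pullback of $\mathcal V$ extends to a lisse sheaf $\sigma_t$ on $X_t$. It is geometrically irreducible, because the double cover is ramified at $t$ while $\mathcal V$ is not. Write $\chi$ for the quadratic Kummer sheaf. Then
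\[
H^1(X_t,\sigma_t)=H^1(\PP^1,j_*\mathcal V)\oplus H^1\big(\PP^1,j_*(\mathcal V\otimes\chi(h)\otimes\chi(t-x))\big).
\]
The second summand is the stalk at $t$ of the middle convolution of $\mathcal V\otimes\chi(h)$ with $\chi$. As $\mathcal V\otimes\chi(h)$ is tame and geometrically irreducible of rank $\geq2$, this convolution is geometrically irreducible \cite[\S\S2.8--2.9]{Ka1}. By Lemma \ref{generic} we can choose $t$ so that the second summand is semisimple for all $\la\in\Lambda$. Then $\mathbf j(H^1(\PP^1,j_*\mathcal V))=\mathbf j(H^1(X_t,\sigma_t))$.\smallskip

All the pencils used have fibers whose degree and embedding dimension are bounded in terms of $N$ and $d$. Their Betti numbers, and hence the ranks of the sheaves $\mathcal V$, are bounded independently of $p$ by \cite{Ka2}.
\end{proof}

\begin{proof}[Proof of Theorem D]
Take $r=n+1$ and $\Lambda=\{\la,\la'\}$ in Proposition \ref{reduction}. The curves $X_\nu$ have genus $\geq2$, since they carry geometrically irreducible local systems of rank $\geq2$.

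For i), apply Theorem C d) to $\sigma_\nu$ and the constant sheaf. It shows that $\mathbf j(H^1(\Xb_\nu,\sigma_\nu))$ is the same at $\la$ and $\la'$, and hence so is $\mathbf j(H^i(\bar Y))$. The Betti numbers of $Y$ do not depend on the place, so the numbers of blocks of size one agree too.

For ii), apply Theorem B to constant twists of $\sigma_\nu$ and of the constant sheaf, chosen as in \S\ref{criterion}. It shows that $\mathbf j(H^1(\Xb_\nu,\sigma_{\nu,\la}))=0$ for all $\nu$. Hence $\mathbf j(H^i(\bar Y,E_\la))=0$.
\end{proof}

\begin{rema}
The admissibility of $p$ is used only in Theorem \ref{glc}. If that theorem holds for all $\GL_n$ in a given odd characteristic, then Theorem D holds for every smooth projective variety in that characteristic.
\end{rema}

\end{document}
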